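\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\def\om{\omega}
\def\Om{\Omega}
\def\we{\wedge}
\def\la{\lambda}
\def\si{\sigma}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\p{\partial}
\def\F{\mathcal F}
\def\Z{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Calabi-Yau type theorem for complex Hessian equations without unitary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the equation $(\chi+dd^cu)^m\we\Om=e^bf\om^n$ on a compact K\"ahler manifold for every smooth form $\Om$ whose uniform distance from $\om^{n-m}$ is at most a dimensional constant. This constant does not depend on $f$, on the admissible class, on the curvature, or on the derivatives of $\Om$. In particular the mixed Hessian equation proposed by Xiao is solvable, for all $m$ and all volume forms, when the background metrics are pointwise pinched. The main step is an Aubin-Yau type inequality which holds up to the divergence of an explicit vector field.
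\end{abstract}

\section*{Introduction}

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$, and let $1<m<n$. The equation
\begin{equation}\label{eq}
(\chi+dd^cu)^m\we\Om=f\om^n,
\end{equation}
with $\chi$ a closed real $(1,1)$-form, $\Om$ a real $(n-m,n-m)$-form and $f>0$, is the natural general form of the complex Hessian equation. For closed $\Om$ it asks that the intersection number $[\chi]^m\cdot[\Om]$ be represented by a prescribed volume form.

For $\Om=\om^{n-m}$ and $\chi=\om$ it was solved by Dinew and Ko\l odziej \cite{DK}, who combined a Liouville theorem with the second order estimate of Hou, Ma and Wu \cite{HMW}. This analogue of Yau's theorem \cite{Y} has been extended to other classes, to Hermitian metrics and to many other symmetric functions of the eigenvalues (\cite{Su}, \cite{Sz}, \cite{Zh}, \cite{FM2}). Its gradient estimate now has several proofs (\cite{CL}, \cite{HZZ}, \cite{GS}). In all these works the operator is invariant under a unitary group.

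Intersection theory, on the other hand, leads to products $\Om=\om_1\we\dots\we\om_{n-m}$ of different K\"ahler forms, and more generally to Schur polynomials in such forms. The equation for products was proposed by Xiao \cite[\S 2.2]{X}. When $m\le n-2$ it is in general no longer an equation for the eigenvalues with respect to any metric. Equations with differential forms as coefficients have been solved when the unknown form is K\"ahler \cite{FM1}, and non-spectral equations for the real Hessian are studied in \cite{De}. We know of no published existence theorem for (\ref{eq}), with arbitrary $f$, beyond the unitarily invariant case.

Call a real $(1,1)$-form $A$ {\it admissible} if $A^j\we\om^{m-j}\we\Om>0$ for $j=1,\dots,m$. Under the hypothesis below every K\"ahler form is admissible. Our results are as follows.

\begin{theorem}[\bf Main result]\label{main}
There is $\delta=\delta(n)>0$ with the following property. Let $\Om$ be a smooth real $(n-m,n-m)$-form on $X$ such that
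\begin{equation}\label{pinch}
|\Om-\om^{n-m}|_\om\le\delta .
\end{equation}
Then for every smooth closed admissible $\chi$ and every smooth $f>0$ there is a unique pair $(u,b)\in\mathcal C^\infty(X)\times\mathbb R$ such that $\chi+dd^cu$ is admissible and
$$(\chi+dd^cu)^m\we\Om=e^bf\om^n,\qquad \sup\nolimits_Xu=0 .$$
If $d\Om=0$ and $\int_Xf\om^n=\int_X\chi^m\we\Om$, then $b=0$.
\end{theorem}

\begin{theorem}[\bf Second order estimate]\label{est}
Let $\Om$ and $\chi$ be as above. Every smooth admissible solution of (\ref{eq}) with $\|\log f\|_{\mathcal C^2}\le K$ satisfies
$$\sup\nolimits_X|dd^cu|_\om\le C(X,\om,\chi,\Om,K).$$
\end{theorem}

The point is that $\delta$ depends on the dimension alone. The implicit function theorem, applied to \cite{DK}, gives a H\"older neighbourhood of $\om^{n-m}$ which depends on $f$ and $\chi$. It does not give a single new form $\Om$ for which the equation is always solvable. The closed forms satisfying (\ref{pinch}) represent a full neighbourhood of $[\om]^{n-m}$ in $H^{n-m,n-m}(X,\mathbb R)$.

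Since $\Om$ need not be closed, it may be divided by a positive function. Together with Stokes' theorem this gives the following.

\begin{theorem}[\bf Mixed Hessian equations]\label{mixed}
There is $\delta'(n)>0$ with the following property. Let $\om_1,\dots,\om_N$ be K\"ahler forms such that, at each point, the ratio of any two eigenvalues of $\om_i$ with respect to $\om$ is at most $1+\delta'$. Let $\Om$ be a nonzero homogeneous polynomial of degree $n-m$ in the $\om_i$ with nonnegative coefficients, for instance a product or a Schur polynomial. Then for every K\"ahler form $\chi$ and every smooth $f>0$ with $\int_Xf\om^n=\int_X\chi^m\we\Om$ the equation (\ref{eq}) has a smooth admissible solution, unique up to a constant.
\end{theorem}

This does not settle Xiao's problem in full. We do not know whether the pinching can be dropped for products, and our $\delta$ is not explicit.

Let us describe the difficulty. To overcome the curvature terms one needs $\log Q$, where $Q=\tr_\om(\chi+dd^cu)$, to be essentially a subsolution of the linearized equation. A loss of $\ep|\p\log Q|^2$ can be absorbed only if $\ep$ is small in terms of the oscillation of $u$, hence in terms of $f$. Without unitary symmetry a new term appears, which pairs $\p\log Q$ with other third derivatives of $u$, and the Cauchy-Schwarz inequality produces exactly such a loss. We show that this term is a divergence up to admissible errors, and remove it by integration. The proof uses no gradient estimate and no Liouville theorem.

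Integral second order estimates for the Monge-Amp\`ere equation were obtained in \cite{CH}. Our uniform estimate follows B\l ocki \cite{Bl} and Sz\'ekelyhidi \cite{Sz}, and the passage from $L^p$ to $L^\infty$ is in the spirit of \cite{U} and \cite{BD}. A smooth function uniformly close to the solution is also used as a barrier in \cite{F}.

\section{Preliminaries}

We take $dd^c=i\p\bar\p$. Integrals are over $X$ with respect to $\om^n$, and $\nabla$ is the Levi-Civita connection. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, and $a\approx b$ if also $b\lesssim a$. Constants $C_0$ depend on $X,\om,\chi,\Om,K$.

Fix a point and a unitary frame $e_a$ with dual frame $e^a$. We identify a $(1,1)$-form with its matrix $H$, and with the element $\sum H_{a\bar c}\,e^a\otimes\bar e^c$ of the algebra $\Lambda^{\bullet,0}\otimes\Lambda^{0,\bullet}$, whose two factors are multiplied separately. Thus $\om$ is the identity matrix, and the coefficients of $A^{[j]}:=A^j/j!$ are the minors of $A$ of order $j$. The adjoint of $H$ is $H^*$, and $\iota_b$ is the contraction with $e_b$ in the first factor. We have
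$$P(A):=\binom nm\frac{A^m\we\Om}{\om^n}=\kappa(A^{[m]}),\qquad \kappa=\tr+\psi,\qquad|\psi|\lesssim\delta,$$
where $\kappa$ and $\psi$ are linear functionals and $\tr A^{[m]}=\si_m(A)$. We absorb the binomial coefficient into $f$, so the equation reads $P(A)=f$ with $A=\chi+dd^cu$.

Write $P(A+t\om)=\sum_jP_j(A)t^{m-j}$. The cone $\Gamma$ of admissible matrices is given by $P_j>0$, $j=1,\dots,m$. For small $\delta$ a positive definite $A$ lies in $\Gamma$ and satisfies $P(A)\ge\frac12\si_m(A)\gtrsim(\det A)^{m/n}$, as one sees by diagonalizing it. Primes denote derivatives with respect to $A$, extended complex linearly. Put
$$Q=\tr A,\qquad \F=P'(\om)=P_{m-1},\qquad M(\al,\beta)=P'(\al\otimes\bar\beta),\qquad q(H,Y)=-P''(H,Y^*),$$
and $|\al|_M^2=M(\al,\al)$, $q(H)=q(H,H)$.

Suppose that $A$ is diagonal, with entries $\la_1\ge\dots\ge\la_n$. Set
$$\mu=\la_m,\qquad w_a=\frac{\mu}{\max(\la_a,\mu)},\qquad r_a=\max(\la_a,\la_{m-1}),$$
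$$|\al|_w^2=\sum_aw_a^2|\al_a|^2,\qquad |H|_w^2=\sum_{a,c}w_a^2|H_{a\bar c}|^2,\qquad
\|H\|^2=\sum_{a,c}\frac{\max(w_a,w_c)^2}{\max(r_a,r_c)}|H_{a\bar c}|^2 .$$
The next proposition measures the ellipticity and the concavity of $P$ at all scales of the eigenvalues. It is proved in Section \ref{alg}.

\begin{prop}\label{A}
If $\delta$ is small in terms of $n$, then for $A\in\Gamma$:
\begin{enumerate}
\item[(i)] $\mu>0$, $|\la_n|\lesssim\mu$, $Q\approx\la_1$, and $P_j\approx\la_1\cdots\la_j$ for $j<m$;
\item[(ii)] $|\al|_M^2\gtrsim\F|\al|_w^2$ for every $(1,0)$-form $\al$;
\item[(iii)] if $H$ is a complex matrix with $P'(H)=0$, then $q(H)\gtrsim\F\|H-tA\|^2$ for some $t\in\mathbb C$.
\end{enumerate}
\end{prop}

\begin{cor}\label{convex}
The cone $\Gamma$ is convex and relatively closed in $\{P>0\}$, and $P^{1/m}$ is concave on $\Gamma$. For $A\in\Gamma$ and $B\in\overline\Gamma$ we have $P(A+B)\ge P(B)$, and $P'(B)\ge0$ at $A$.
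\end{cor}

\begin{proof}
If $A\in\overline\Gamma$ and $P(A)>0$, then $A$ has rank at least $m$. By (i) we get $\mu>0$ and $A\in\Gamma$. Hence each line in the direction $\om$ meets $\Gamma$ in a half-line on which $P$ increases from $0$ to $\infty$. So $\Gamma\cap\{P\ge1\}$ is the epigraph of a smooth function on the trace free matrices, and this function is convex by (iii). The rest follows by homogeneity.
\end{proof}

We record some consequences of (i). For a set $I$ of indices,
\begin{equation}\label{mono}
\prod_{a\in I}|\la_a|\lesssim\F\,\mu^{|I|-m+1}\prod_{a\notin I}w_a .
\end{equation}
The product of $e^I\otimes\bar e^I$ with $e^a$ or with $\bar e^a$ vanishes when $a\in I$. Therefore $|A^{[m]}|\lesssim\mu\F$ and
\begin{equation}\label{prod}
\begin{gathered}
|HA^{[m-1]}|\lesssim\F|H|_w,\qquad|\al HA^{[m-1]}|\lesssim\F|\al|_w|H|_w,\\
|\F'(H)|\lesssim\F\sum_{a,c}\frac{|H_{a\bar c}|}{\max(r_a,r_c)}\lesssim\frac{\F}{\mu}|H|_w .
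\end{gathered}
\end{equation}
Clearly $|A|_w\lesssim\mu$ and $\|H^*\|=\|H\|$. Since $w_a\sqrt{r_a}$ is nondecreasing in $a$,
\begin{equation}\label{col}
w_a|H_{a\bar c}|\le\sqrt{r_c}\,\|H\| .
\end{equation}

Now let $A$ be a solution, and let $Lv=P'(dd^cv)$ be the linearized operator. From $f\lesssim\mu\F$ and $Q\mu^{m-2}\lesssim\F\lesssim Q^{m-1}$ we get
\begin{equation}\label{low}
\mu\F\ge C_0^{-1},\qquad C_0^{-1}\le Q\le C_0\F^{m-1}.
\end{equation}
Because $dA=0$, only derivatives of $\kappa$ enter the divergence of $M$. Hence for real functions $h,v$
\begin{equation}\label{ibp}
\Big|\int hLv+\re\int M(\p v,\p h)\Big|\le C_0\int|h|\,\F\,|\p v|_w .
\end{equation}

\section{The second order estimate - reduction to an Aubin-Yau type inequality}

Let $\mathcal S$ be the set of smooth admissible solutions with $\sup u=0$ and $\|\log f\|_{\mathcal C^2}\le K$. In this section we deduce Theorems \ref{main} and \ref{est} from the following inequality.

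\begin{theorem}[Aubin-Yau inequality up to a divergence]\label{key}
Let $u\in\mathcal S$, let $\theta$ be a smooth $(1,0)$-form, and put $\zeta=\p\log Q-\theta$. There are a Lipschitz $(1,0)$ vector field $N$ and a continuous function $g\ge0$ such that almost everywhere
\begin{gather}
L\log Q\ge\tfrac12\F g^2-|\zeta|_M^2+\frac{2\re\theta(N)}{Q}-C_0\F-C_\theta\F\frac\mu Q,\label{k1}\\
|\zeta|_w\lesssim g,\qquad \frac{\mu}{Q}\,|\nabla^{1,0}A-\theta\otimes A|\lesssim Qg,\label{k2}\\
|\zeta(N)|\lesssim\delta\F Qg^2,\qquad|\dv N|\lesssim\delta\F Qg^2+C_0\F Q(1+g).\label{k3}
\end{gather}
Here $C_0$ is independent of $\theta$, while $C_\theta$ depends also on $\sup|\theta|$.
\end{theorem}

\noindent{\bf Step 1: $\mathcal S$ is precompact in $\mathcal C^0(X)$.}
It is precompact in $L^1$, because $Q>0$. Let $u\in\mathcal S$, $0<\ep\le1$, and let $v$ be smooth with $\chi+dd^cv-\ep\om\in\Gamma$. We claim that
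\begin{equation}\label{abp}
{\rm Vol}\{u-v\le\min(u-v)+\ep\}\ge\ep^{2n}/C_0 .
\end{equation}
In a unit coordinate ball centred at a minimum point put $h=u-v+\ep'|z|^2$, with $\ep'=\ep/C_0$. Let $E$ be the set where $h$ has a supporting plane of slope less than $\ep'/2$. Its gradient image is the ball of radius $\ep'/2$. On $E$ we have $h\le h(0)+\ep'/2$, $D^2h\ge0$ and $A-dd^ch\in\Gamma$. By Corollary \ref{convex}, $P(dd^ch)\le f$ there, so $\det D^2h\lesssim(\det h_{a\bar c})^2\le C_0$. The area formula gives (\ref{abp}).

Fix $c_0\in(0,1]$ with $\chi-c_0\om\in\Gamma$. The choice $v=0$ bounds $\mathcal S$ uniformly. The choice $v=(1-s)\tilde u$, $\ep=c_0s$, with $\tilde u\in\mathcal S$ and $0<s<1$, gives
$$\sup(\tilde u-u)\le C_0\big(s+s^{-2n}\|\tilde u-u\|_{L^1}\big).$$
Precompactness follows.

\medskip
\noindent{\bf Step 2: an integral inequality.}
Put $p=2mn+1$. For a smooth real function $\varphi$ let
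$$\eta=Q^pe^\varphi,\qquad \mathcal I=\int\frac{|\p\eta|_M^2}{\eta},\qquad\mathcal M=\int\eta\F .$$
We claim that, if $\delta$ is small in terms of $n$, then
\begin{equation}\label{int}
\tfrac12\mathcal I+\int\eta L\varphi\le C_1\mathcal M+C_\varphi\qquad\text{for all }u\in\mathcal S,
\end{equation}
with $C_1$ independent of $\varphi$.

Apply Theorem \ref{key} with $\theta=-\p\varphi/p$, so that $p\zeta=\p\log\eta$. The integral of $\dv(\eta N/Q)$ vanishes, which means that
$$\int\frac\eta Q\,\theta(N)=\int\frac\eta Q\big((p-1)\zeta(N)+\dv N\big).$$
Multiply (\ref{k1}) by $\eta$, write $p\log Q=\log\eta-\varphi$, and use (\ref{ibp}), (\ref{k2}) and (\ref{k3}). We obtain
$$\frac{p-1}{p^2}\,\mathcal I+\frac1p\int\eta L\varphi+\Big(\frac12-C(n)\delta\Big)\int\eta\F g^2\le C_0\int\eta\F(1+g)+C_\varphi\int\eta\F\frac\mu Q .$$
We fix $\delta$ so that $C(n)\delta\le1/8$. Then (\ref{int}) follows once we show that, for every $\gamma>0$,
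\begin{equation}\label{iso}
\int\eta\F\frac\mu Q\le\gamma\int\eta\F(1+g^2)+C_{\gamma,\varphi}.
\end{equation}
The region $\mu\le\ep Q$ contributes at most $\ep\mathcal M$. Let $h=\eta Q^{m-1}\beta(\mu/Q)$, where the cut-off $\beta$ vanishes below $\ep/2$ and equals $1$ above $\ep$. On the support of $h$ we have $Q^{m-1}\le C_\ep\F$ and, by (\ref{k2}), $|\nabla A|\le C_{\ep,\varphi}Q(1+g)$. The Sobolev inequality for $W^{1,1}$ gives
$$\|h\|_{L^{2n/(2n-1)}}\le C_{\ep,\varphi}\int\eta\F(1+g^2).$$
Since $\int Q\le C_0$, the set $\{Q>\Lambda\}$ has volume at most $C_0/\Lambda$. By H\"older's inequality
$$\int h\le C_{\ep,\varphi}\Lambda^{-1/2n}\int\eta\F(1+g^2)+C_{\Lambda,\varphi}.$$
Choosing first $\ep$ and then $\Lambda$ proves (\ref{iso}).

\medskip
\noindent{\bf Step 3: an $L^p$ bound.}
Fix $\tilde u\in\mathcal S$, with form $\tilde A$, and consider those $u\in\mathcal S$ for which $v=\tilde u-u$ satisfies $|v|\le s$. Take $\varphi=-B\tilde u$. The constants $B$ and $s$ are chosen below. Since $P'(A)=mf$ and $P'(\tilde A)\ge0$,
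$$Lv=P'(\tilde A)-mf\ge-mf,\qquad L\varphi\ge B(c_0\F-Lv-mf).$$
Put $\mathcal E=\int\eta|\p v|_M^2$ and $\mathcal R=\mathcal I+\mathcal M$. Apply (\ref{ibp}) with $h=\eta$ and with $h=\eta(v+s)\ge0$. By Proposition \ref{A}(ii),
$$\int\eta Lv\le C_0\sqrt{\mathcal{ER}},\qquad\mathcal E\le2sm\int\eta f+C_0s\sqrt{\mathcal{ER}} .$$
It follows that $\int\eta Lv\le C_0(s\mathcal R+\int\eta f)$. Thus (\ref{int}) yields
$$\tfrac12\mathcal I+Bc_0\mathcal M\le C_1\mathcal M+C_0Bs(\mathcal I+\mathcal M)+C_0B\int\eta+C_\varphi .$$
Choose $B=(C_1+2)/c_0$ and $s=1/(2C_0B)$. Neither depends on $\tilde u$. By (\ref{low}), $\F\to\infty$ as $Q\to\infty$, so $C_0B\int\eta\le\mathcal M+C_\varphi$. Hence $\mathcal M\le C_{\tilde u}$. By Step 1 finitely many functions $\tilde u$ suffice, and therefore $\int Q^p$ is bounded on $\mathcal S$.

\medskip
\noindent{\bf Step 4: proof of Theorem \ref{est}.}
With $\theta=0$ the inequality (\ref{k1}) gives $LQ\ge-C_0\F Q$. Multiply by $Q^{\ell-m}$, where $\ell\ge p$, and use (\ref{ibp}):
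$$\int Q^{\ell-m-1}|\p Q|_M^2\le C_0\int Q^\ell .$$
By Proposition \ref{A}(ii) and (\ref{low}), $|\al|_M^2\gtrsim\F\mu^2Q^{-2}|\al|^2\ge C_0^{-1}Q^{-m-1}|\al|^2$. With $\nu=n/(n-1)$ the Sobolev inequality gives
$$\int Q^{\nu(\ell-2m)}\le\Big(C_0\ell^2\int Q^\ell\Big)^{\nu}.$$
Iterating from $\ell_0=p$ produces the exponents $\ell_i=2mn+\nu^i$ and an upper bound for $\nu^{-i}\log\int Q^{\ell_i}$. So $\sup Q$ is bounded on $\mathcal S$, and $|A|\lesssim Q$. \qed

\medskip
\noindent{\bf Step 5: proof of Theorem \ref{main}.}
Consider the equations
$$P(\chi+dd^cu_t)=e^{b_t}f^tP(\chi)^{1-t},\qquad 0\le t\le1.$$
By the maximum principle and the Fredholm alternative, the linearization in $(u,b)$ is invertible modulo constants in $u$. This gives openness. The maximum principle bounds $b_t$. By Theorem \ref{est} and Corollary \ref{convex} the forms $\chi+dd^cu_t$ stay in a compact subset of the bundle of cones $\Gamma$, where $P^{1/m}$ is concave and uniformly elliptic. For such equations, with smooth coefficients, bounds on $u$ and $dd^cu$ imply a $\mathcal C^{2,\al}$ bound (\cite[Theorem 1.2]{TWWY}). Schauder estimates give closedness.

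Since $\Gamma$ is convex, uniqueness follows from the strong maximum principle. The last assertion is Stokes' theorem. \qed

\section{The Aubin-Yau inequality up to a divergence}

We prove Theorem \ref{key}. We compute at a point, in a unitary frame in which $A$ is diagonal. Put $H_b=\nabla_bA$, so that $H_b^*=\nabla_{\bar b}A$.

\medskip
\noindent{\bf Step 1: splitting the third derivatives.}
With $\theta$ held fixed, consider the polynomial of degree $m$ in $A$
$$U_b=\kappa\big(\iota_b(\theta A^{[m]})\big)=\theta_bP-P'(\theta\,\iota_bA),$$
where $\theta\,\iota_bA$ is the matrix $(\theta_aA_{b\bar c})$. Set
$$Y_b=\theta\,\iota_bA-\frac{\theta_b}{m}A,\qquad c_b=\frac{P'(H_b)+U_b}{\F},\qquad D_b=H_b-Y_b-c_b\,\om .$$
Then $P'(Y_b)=-U_b$ and $P'(D_b)=0$. We have $|U_b|\lesssim|\theta|\mu\F$, and the differentiated equation gives $|P'(H_b)|\le C_0\mu\F$. So $|c_b|\le C_\theta\mu$. Define
$$\Z^2=\frac1\F\sum_bq(D_b)+\mu|\theta|^2+\frac1\mu\sum_b|c_b|^2,\qquad g=\frac{\Z}{\sqrt Q}.$$
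These quantities do not depend on the frame, and
\begin{equation}\label{qD}
\sum_bq(D_b)\ge\F\Z^2-C_\theta\mu\F .
\end{equation}
By Proposition \ref{A}(iii) and $\|\om\|^2\lesssim1/\mu$ we can write
\begin{equation}\label{split}
H_b=\theta\,\iota_bA+t_bA+Z_b,\qquad\|Z_b\|\lesssim\Z .
\end{equation}

The numbers $t_b$ are controlled by the symmetry $\nabla_bA_{a\bar c}=\nabla_aA_{b\bar c}$. For $c=a\ne b$ it reads
$$(t_b-\theta_b)\la_a=(Z_a)_{b\bar a}-(Z_b)_{a\bar a}.$$
Take $a\in\{m-1,m\}$ different from $b$. Then $w_a\la_a=\mu$ and $r_a\le r_b$, so
\begin{equation}\label{t}
\mu|t_b|\lesssim\sqrt{r_b}\,\Z .
\end{equation}
By the same symmetry $\nabla_aA_{b\bar c}-\theta_aA_{b\bar c}=t_bA_{a\bar c}+(Z_b)_{a\bar c}$. Hence (\ref{col}) and (\ref{t}) give
\begin{equation}\label{third}
w_a\,|\nabla_aA_{b\bar c}-\theta_aA_{b\bar c}|\lesssim\sqrt{\max(r_b,r_c)}\;\Z .
\end{equation}
This implies (\ref{k2}). We also note that $|(\theta\,\iota_bA)^*|_w\lesssim\mu|\theta|$. So $W_b:=H_b^*-\bar t_bA$ satisfies
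\begin{equation}\label{W}
w_a|(W_b)_{a\bar c}|\lesssim\sqrt{r_c}\,\Z,\qquad\text{and}\qquad|H_b^*|_w\lesssim\sqrt Q\,\Z .
\end{equation}

\medskip
\noindent{\bf Step 2: the second variation.}
Differentiate the equation twice and commute derivatives, using $dA=0$. The curvature terms, and those with two derivatives of $\kappa$ or $f$, are bounded by $C_0\F Q$. Those with one derivative of $\kappa$ are bounded by $C_0\F\sum_b|H_b^*|_w$. Thus
\begin{equation}\label{LQ}
LQ\ge\sum_bq(H_b)-C_0\F(Q+\sqrt Q\,\Z).
\end{equation}
We expand
$$q(H_b)=q(D_b)+2\re q(Y_b+c_b\om,H_b)-q(Y_b+c_b\om).$$
Differentiating the definition of $U_b$, and using $P''(A,\cdot)=(m-1)P'$, we find for any $H$
\begin{equation}\label{tilt}
q(Y_b,H)=P'(\theta\,\iota_bH^*)+U_b'(H^*)-\frac{\theta_b}{m}P'(H^*),\qquad q(\om,H)=-\F'(H^*).
\end{equation}
Now $\sum_b\iota_bH_b^*=\bar\p Q$ and $\sum_b\iota_bY_b^*=Q\bar\theta-\frac1m\sum_b\bar\theta_b\,\iota_bA$. Also $|Y_b^*|_w\lesssim\mu|\theta|$. By (\ref{prod}) and (\ref{tilt}) we have, up to errors bounded by $C_\theta\mu\F$,
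$$\sum_bq(Y_b,H_b)=M(\theta,\p Q)+\sum_bU_b'(H_b^*),\qquad\sum_bq(Y_b+c_b\om)=Q|\theta|_M^2 .$$
In $q(c_b\om,H_b)=-c_b\F'(H_b^*)$ the part coming from $P'(H_b)$ is at most $C_0\F\sqrt Q\,\Z$, by (\ref{prod}) and (\ref{W}). Put
$$\mathcal B_b(H)=U_b'(H)-U_b\frac{\F'(H)}{\F}.$$
Then (\ref{qD}) and (\ref{LQ}) give
\begin{equation}\label{pre}
L\log Q\ge\F g^2-|\zeta|_M^2+\frac2Q\re\sum_b\mathcal B_b(H_b^*)-C_0\F(1+g)-C_\theta\F\frac\mu Q .
\end{equation}

Call a quantity {\it negligible} if it is bounded by $C_\theta\F\sqrt\mu\,\Z$. After division by $Q$, twice such a quantity is at most $\frac14\F g^2+C_\theta\F\mu/Q$. So (\ref{k1}) will follow if $\sum_b\mathcal B_b(H_b^*)-\theta(N)$ is negligible.

Write $U_b=U_b^0+U_b^1$ according to $\kappa=\tr+\psi$, and correspondingly $\mathcal B_b=\mathcal B_b^0+\mathcal B_b^1$, leaving $\F$ unchanged. We have $U_b^0=\sum_a\theta_a\,\p\si_{m+1}/\p A_{a\bar b}$. The Newton tensor of a closed form is divergence free, so $\sum_b(U_b^0)'(H_b^*)=0$. Moreover $|U_b^0|\lesssim|\theta|\mu\F w_b$ by (\ref{mono}), and $w_b|\F'(H_b)|\lesssim\F\Z/\sqrt\mu$ by (\ref{prod}) and (\ref{third}). Hence $\sum_b\mathcal B_b^0(H_b^*)$ is negligible.

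\medskip
\noindent{\bf Step 3: the vector field.}
Fix a smooth function $\rho_0:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$s=\mu+\tfrac14\la_{m-1},\qquad\rho=\rho_0(A/s).$$
This is a Lipschitz field of Hermitian matrices. Its eigenvalues satisfy $\rho_a=1$ for $a\ge m$, and
\begin{equation}\label{rho}
\rho_a\ne0\ \text{ and }\ a<m\quad\Longrightarrow\quad\la_a\le4\mu .
\end{equation}
The map $H\mapsto H\rho$ acts on the factor $\Lambda^{0,1}$. Let $\Phi$ be its extension to $\Lambda^{0,m}$ as a derivation. The eigenvalues of $\Phi$ are sums of $m$ of the numbers $\rho_a$, so they lie in $[1,m]$. Define
$$N_b(\al,H)=\psi\Big(\iota_b\,\Phi^{-1}\big(\al\,(H\rho)\,A^{[m-1]}\big)\Big),\qquad\al(N)=\sum_bN_b(\al,H_b^*).$$
Then $N$ is a well defined Lipschitz vector field on $X$. By (\ref{prod}), $|N_b(\al,H)|\lesssim\delta\F|\al|_w|H|_w$. With (\ref{k2}) and (\ref{W}) this gives the first bound in (\ref{k3}).

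The factor $\Phi^{-1}$ is there because $(A\rho)A^{[m-1]}=\Phi A^{[m]}$. It yields the exact identity
$$N_b(\theta,A)=U_b^1=\mathcal B_b^1(A).$$
On $(\theta\,\iota_bA)^*$ both $N_b(\theta,\cdot)$ and $\mathcal B_b^1$ are negligible. By (\ref{split}) it remains to compare them on $Z=Z_b^*$. We do this entry by entry, using (\ref{mono}).

{\it Entries with $a\ne c$ and $j=\min(a,c)<m$.} In both functionals the coefficient of $Z_{a\bar c}$ is $\lesssim|\theta|\F w_aw_c$. Since $w_aw_c|Z_{a\bar c}|\le w_j\sqrt{\la_j}\|Z\|\le\sqrt\mu\|Z\|$, both contributions are negligible.

{\it Entries with $a=c<m$.} Here $|Z_{a\bar a}|\le\sqrt{\la_a}\|Z\|/w_a$. On diagonal matrices $U_b^1$ and $\F$ are affine in $\la_a$, and their monomials not containing $\la_a$ are $\lesssim|\theta|\mu\F w_a$ and $\lesssim\F w_a$ respectively. So the leading terms in $\mathcal B_b^1$ cancel:
$$\la_a\Big|\frac{\p U_b^1}{\p\la_a}-\frac{U_b^1}{\F}\frac{\p\F}{\p\la_a}\Big|\lesssim|\theta|\mu\F w_a .$$
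The coefficient of $Z_{a\bar a}$ in $\mathcal B_b^1$ is thus $\lesssim|\theta|\F w_a^2$, and its contribution is negligible. The contribution to $N_b$ is $\lesssim|\theta|\F\rho_a\sqrt{\la_a}\|Z\|$, which is negligible by (\ref{rho}).

{\it Entries with $a,c\ge m$.} Here $|Z_{a\bar c}|\le\sqrt{\la_{m-1}}\|Z\|$. If $\la_{m-1}\le4\mu$, both contributions are negligible. Otherwise $\rho_1=\dots=\rho_{m-1}=0$. Then the monomial $\la_1\cdots\la_{m-1}$ of $A^{[m-1]}$ contributes equally to $N_b$ and to $(U_b^1)'$, because $\Phi=1$ on the corresponding term. The other monomials, and the term $U_b^1\F'/\F$, have coefficients $\lesssim|\theta|\F\mu/\la_{m-1}$ and are negligible.

This proves (\ref{k1}).

\medskip
\noindent{\bf Step 4: the divergence.}
We first show that almost everywhere
\begin{equation}\label{drho}
w_d\,|(\nabla_d\rho)_{a\bar c}|\lesssim\frac{\Z}{\sqrt{\max(r_a,r_c)}} .
\end{equation}
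Let $v$ be a real unit vector in the complex line of $e_d$. By (\ref{third}), $\nabla_vA$ is a real multiple of $A$ plus a matrix $E$ with $w_d|E_{a\bar c}|\lesssim\sqrt{\max(r_a,r_c)}\,\Z$. The multiple of $A$ does not affect $A/s$. The derivatives of $\la_{m-1}$ and $\mu$ are eigenvalues of the compressions of $\nabla_vA$ to the corresponding eigenspaces. So $E$ changes $s$ at a rate $\lesssim\sqrt s\,\Z/w_d$. This affects only the diagonal entries of $\rho$ with $s\le\la_a\le2s$, in agreement with (\ref{drho}). For fixed $s$, the derivative of $\rho_0(A/s)$ has entries
$$\frac{\rho_a-\rho_c}{\la_a-\la_c}\,E_{a\bar c},$$
and the divided differences are $\lesssim1/\max(r_a,r_c)$. This proves (\ref{drho}).

In $\dv N=\sum_d e^d(\nabla_dN)$ the derivative falls on one of five factors.
\begin{itemize}
\item On $A^{[m-1]}$ it gives zero, since $\sum_de^d\nabla_dA=\p A=0$.
\item On $H_b^*$ it gives $\sum_de^d[\nabla_d,\nabla_{\bar b}]A$, for the same reason. This contributes at most $C_0\F Q$.
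\item On $\psi$ it contributes at most $C_0\F|H_b^*|_w\le C_0\F Qg$.
\item On $\Phi^{-1}$ and $\rho$ it gives $\sum_bR_b(H_b^*)$, where
$$R_b(H)=\sum_d\psi\,\iota_b\Big[(\nabla_d\Phi^{-1})\big(e^d(H\rho)A^{[m-1]}\big)+\Phi^{-1}\big(e^d(H\nabla_d\rho)A^{[m-1]}\big)\Big].$$
\end{itemize}
For $H=A$ the bracket equals $\nabla_d(\Phi^{-1}\Phi)$ applied to $e^dA^{[m]}$, which is zero. Hence $R_b(H_b^*)=R_b(W_b)$, and by (\ref{prod})
$$|R_b(W_b)|\lesssim\delta\F\sum_dw_d\big(|\nabla_d\rho|\,|W_b\rho|_w+|W_b\nabla_d\rho|_w\big).$$
Only the columns with $r_c\lesssim\la_{m-1}$ survive in $W_b\rho$. Thus in both terms the factor $\sqrt{r_c}$ of (\ref{W}) is cancelled by (\ref{drho}), and $|R_b(W_b)|\lesssim\delta\F\Z^2=\delta\F Qg^2$. This completes the proof of (\ref{k3}) and of Theorem \ref{key}. \qed

\section{Ellipticity and concavity at all scales}\label{alg}

It remains to prove Proposition \ref{A}. Let $\Gamma_d=\{\si_1>0,\dots,\si_d>0\}\subset\mathbb R^\ell$, and let $S|a$ be the vector $S$ with its $a$-th entry removed. We use the Newton-Maclaurin inequalities, and the fact that $S\in\Gamma_d$ implies $S|a\in\Gamma_{d-1}$ (see \cite{W}). The following lemma is classical; its last part goes back to \cite{HS}.

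\begin{lemma}\label{sym}
Let $S\in\overline\Gamma_d\subset\mathbb R^\ell$, $\ell>d$, have at least $d$ positive entries, and view it as a diagonal matrix. Then at $S$:
\begin{enumerate}
\item[(a)] $\si_j>0$ for $j<d$, and $\si_d'$ is positive definite;
\item[(b)] $\si_{d+1}<0$ if $\si_d=0$;
\item[(c)] if $d\ge2$, then $\si_d''(Z,Z)<0$ for every Hermitian $Z\notin\mathbb RS$ with $\si_d'(Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rolle's theorem a real vector with $\si_j=\si_{j+1}=0$ has fewer than $j$ nonzero entries. With the Newton-Maclaurin inequalities this gives (b) and the first part of (a). If $\si_{d-1}(S|a)=0$, then $\si_d(S|a)=\si_d(S)\ge0$, hence $\si_d(S|a)=0$, which is impossible for the same reason. So $S|a\in\Gamma_{d-1}$, and (a) follows.

In (c) the off-diagonal entries contribute $-\sum_{a\ne c}\si_{d-2}(S|ac)|Z_{a\bar c}|^2$, and these coefficients are positive. For diagonal $Z$ use the identity
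$$d\,\frac{\si_d}{\si_{d-1}}=\sum_a\frac{S_ay_a}{S_a+y_a},\qquad y_a=\frac{\si_{d-1}}{\si_{d-2}}(S|a),\qquad S_a+y_a>0 .$$
On $\{x+y>0\}$ the function $xy/(x+y)$ is concave, strictly so in nonradial directions, and its $y$-derivative is $x^2/(x+y)^2$. By induction on $d$ the second derivative of $\si_d/\si_{d-1}$ is negative in nonradial directions. Since $1/\si_{d-1}$ is convex and $\si_d\ge0$, (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
We argue by compactness. It suffices to take a sequence of functionals $\kappa\to\tr$, with diagonal matrices $A$ in the corresponding cones, and to prove (i)--(iii) along a subsequence. Constants may now depend on the subsequence.

\smallskip
{\it Proof of (i).} Let $\nu=\max_{a\ge m}|\la_a|$, which is positive because $P(A)>0$. We may assume that, for some $0\le r<m$,
$$\la_a/\nu\to\infty\quad(a\le r),\qquad(\la_{r+1},\dots,\la_n)/\nu\to S .$$
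Put $d=m-r$. The polynomials $P(A+t\nu\om)/(\la_1\cdots\la_r\nu^d)$ converge to $\si_d(S+t)$, so $S\in\overline\Gamma_d$. Thus the last $n-m+1$ entries of $S$ have nonnegative sum. Their largest modulus is $1$, hence $\mu\approx\nu$ and Lemma \ref{sym} applies to $S$. We get $\si_j(A)\approx\la_1\cdots\la_j$ for $j<m$: for $j\le r$ this is evident, and for $j>r$ it follows from $\si_{j-r}(S)>0$. The same then holds for $P_j$.

\smallskip
{\it A change of variables.} We now scale so that $\mu=1$, and rescale $S$ accordingly. Write a Hermitian matrix near $A$ in blocks of sizes $r$ and $n-r$, and put
$$\begin{pmatrix}B&E\\E^*&D\end{pmatrix},\qquad y=B^{-1},\qquad\gamma=yE,\qquad x=D-E^*yE .$$
The matrix is congruent to $B\oplus x$ by the unipotent matrix with off-diagonal block $\gamma$. Therefore
$$P=\det B\cdot G(x,\gamma,y),$$
where $G$ is a polynomial whose part of degree $j$ in $y$ has degree $d+j$ in $x$. Along our sequence $G$ converges to a polynomial which is even in $\gamma$ and equals $\sum_j\si_j(y)\si_{d+j}(x)$ for $\gamma=0$. At $A$ we have $\gamma=0$, $y\to0$, $x\to S$, $G>0$ and $\F\approx\det B$. Below, $\si_j$ and its derivatives are evaluated at $S$. If $r=0$, the terms with $y$ or $\gamma$ are absent.

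Let $Z$ be Hermitian, with blocks $Z_B,Z_E,Z_D$. Let dots denote derivatives at $A$ along the line in the direction $Z$. Then
\begin{align*}
\dot x&=Z_D,&\dot\gamma&=yZ_E,&\dot y&=-yZ_By,\\
\ddot x&=-2Z_E^*yZ_E,&\ddot\gamma&=-2yZ_ByZ_E,&\ddot y&=2yZ_ByZ_By .
\end{align*}

{\it Proof of (ii).} Take $Z=\al\otimes\bar\al$ with $\al=(\al',\al'')$. We have $|\al|_w^2\approx|y\al'|^2+|\al''|^2$ and
$$\frac{P'(Z)}{\det B}=G\langle y\al',\al'\rangle+\si_d'(\al''\otimes\bar\al'')-\si_{d+1}|y\al'|^2+o(|\al|_w^2).$$
If $\si_d=0$ we use Lemma \ref{sym}(a),(b). If $\si_d>0$, the first term dominates any multiple of $|y\al'|^2$.

\smallskip
{\it Proof of (iii).} By splitting $H$ into Hermitian and skew-Hermitian parts we may assume that it is Hermitian. Let $Z=H-tA$, with real $t$ to be chosen. Put
$$\mathfrak a^2=\sum_{a,c\le r}\frac{|Z_{a\bar c}|^2}{\la_a^2\la_c},\qquad\mathfrak b^2=\tr(Z_E^*yZ_E),\qquad\mathfrak c^2=\frac{|Z_D|^2}{\la_{m-1}},$$
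so that $\|Z\|^2\approx\mathfrak a^2+\mathfrak b^2+\mathfrak c^2$. Put also
$$\tau_c=\frac{Z_{c\bar c}}{\la_c}\quad(c\le r),\qquad\tau=\sum_{c\le r}\tau_c,\qquad e^2=\tr\big((yZ_B)^2\big).$$
Then $e^2\ge\sum\tau_c^2$ and $e^2\ge\la_r\mathfrak a^2$. From $P'(Z)=-mtP$ we get $\dot G=-(mt+\tau)G$ and
\begin{equation}\label{qG}
\frac{q(H)}{\det B}=-\ddot G+G\mathfrak h,\qquad\mathfrak h=m(m-1)t^2+2mt\tau+\tau^2+e^2 .
\end{equation}
Note that $\tr\ddot y=2\mathfrak a^2$, $|\ddot\gamma|\le2\mathfrak{ab}$, $|\dot y|\le\la_r^{-1/2}\mathfrak a$ and $|\dot\gamma|\le\la_r^{-1/2}\mathfrak b$. The derivatives $G_\gamma$ and $G_{x\gamma}$ tend to zero. Hence
\begin{gather}
\dot G=\si_d'(Z_D)+o(|Z_D|)+o(\|Z\|),\label{G1}\\
-\ddot G=2\si_d'(Z_E^*yZ_E)-2\si_{d+1}\mathfrak a^2+R+o(\|Z\|^2).\label{G2}
\end{gather}
The first term in (\ref{G2}) is $\gtrsim\mathfrak b^2$, and $R$ is as follows. If $d\ge2$, then $\la_{m-1}\approx1$ and
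$$R=-\si_d''(Z_D,Z_D).$$
If $d=1$, then $\tr y\approx1/\la_{m-1}$ and $G_{xx}=(\tr y)(\si_2''+o(1))$, so
$$R=(\tr y)\big(|Z_D|^2-(\tr Z_D)^2\big)+2\si_2'(Z_D)\sum_{c\le r}\frac{\tau_c}{\la_c}.$$

{\it Case $\si_d>0$.} Take $t=0$. Then $G\mathfrak h\ge\dot G^2/G+G\la_r\mathfrak a^2$, and the last term dominates any multiple of $\mathfrak a^2$. For $d\ge2$, (\ref{G1}) and Lemma \ref{sym}(c) give
$$R+\dot G^2/G=-\si_d\,(\log\si_d)''(Z_D,Z_D)+o(\|Z\|^2)\ge c\,\mathfrak c^2-o(\|Z\|^2).$$
For $d=1$, (\ref{G1}) gives $R\ge c\,\mathfrak c^2-C\mathfrak{ac}-o(\dot G^2)-o(\|Z\|^2)$. In both cases (\ref{qG}) yields $q(H)\gtrsim\det B\,\|Z\|^2$.

{\it Case $\si_d=0$.} Now $G\to0$ and $\si_{d+1}<0$. Choose $t$ so that $Z_{m-1\,\overline{m-1}}=0$. At most $m-2$ of the $\tau_c$ are nonzero, so $\tau^2\le(m-2)e^2$. Consequently $\mathfrak h\gtrsim t^2+e^2$ and $\dot G^2=o(G\mathfrak h)$.

If $d\ge2$, then $Z_D$ lies in a fixed complement of $\mathbb RS$. Lemma \ref{sym}(c) gives $R\ge c\,\mathfrak c^2-C\si_d'(Z_D)^2$, and the last term is absorbed by means of (\ref{G1}).

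If $d=1$, then $\tr S=0$, and $(\tr y)(\tr Z_D)^2$ is absorbed in the same way. What remains of $R-2\si_2\mathfrak a^2$ is
$$\sum_{c\le r}\frac{|Z_D-\tau_cS|^2}{\la_c}+|S|^2\sum_{a,c\le r,\ a\ne c}\frac{|Z_{a\bar c}|^2}{\la_a^2\la_c}.$$
Since $r=m-1$ and $\tau_{m-1}=0$, this is $\gtrsim\mathfrak a^2+\mathfrak c^2$.

So again $q(H)\gtrsim\det B\,\|Z\|^2$, and the proposition is proved.
\end{proof}

\end{document}
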